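\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}

\title{Small exotic 4-manifolds from solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Akhmedov and Park that $\CP\#3\CPb$ and $3\CP\#5\CPb$ carry exotic irreducible symplectic structures. Each example is a single symplectic sum whose fundamental group is solvable for every gluing, so simple connectivity reduces to linear algebra in first homology.
\end{abstract}

\maketitle

\section{Introduction}

We write $m\CP\#k\CPb$ for the connected sum of $m$ complex projective planes with the complex orientation and $k$ with the reversed one. A closed smooth $4$-manifold is \emph{irreducible} if each of its smooth connected sum decompositions has a homotopy sphere as one of the two summands. We begin with a brief account of the exotic smooth structures known on $m\CP\#k\CPb$ for small $m$ and $k$.

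For $m=1$, the cases $k=9$ and $k=8$ are due to Donaldson \cite{Do} and Kotschick \cite{Ko}. Rational blowdowns then led to $k=7,6,5$ in \cite{Pa,SS,PSS}. In \cite{Ak}, Akhmedov used sums along genus two surfaces to obtain symplectic examples with $(m,k)=(1,5)$ and $(3,7)$. Akhmedov and Park went on to prove the following in \cite{AP}.

\begin{thm}\label{thm:main}
Each of\/ $\CP\#3\CPb$ and\/ $3\CP\#5\CPb$ is homeomorphic, but not diffeomorphic, to a smooth closed simply-connected irreducible symplectic\/ $4$-manifold.
\end{thm}

Other constructions, using Luttinger surgery, were given by Baldridge and Kirk \cite{BK1,BK2}, by Akhmedov, Baykur and Park \cite{ABP}, and by Fintushel, Park and Stern \cite{FPS}. These methods also reach $(m,k)=(1,2)$; see \cite{AP2,BK3}. In all of this work the hard step is simple connectivity, which is proved by finding relations among based loops and cancelling the generators. The cancellation can be quick, as in \cite[\S3.4]{ABP}. But it needs the relations exactly, and not just up to conjugacy of the individual loops. Establishing them is the lengthy part; see \cite[Theorem~2]{BK1} and Kirk's recent paper \cite{Ki}.

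The proof of Theorem~\ref{thm:main} given here has no such step. It uses one symplectic sum for each manifold and the same argument for both. There are no torus surgeries, no presentations of the groups of surface complements, and no based loops to follow through a gluing. We sum two manifolds $Y$ and $Q$ along a surface $\Sigma$. The group $\pi_1(Q)$ is solvable. The group $\pi_1(Y)$ is not, but modulo an abelian normal subgroup, $\pi_1(\Sigma)$ contains its second derived subgroup. This makes the fundamental group of the sum solvable, whatever the gluing. We then choose the gluing to kill $H_1$, and a perfect solvable group is trivial.

The closest earlier work is \cite{AP}. From it we take the plan of summing with a twice blown-up aspherical manifold, the block $Q_1$ below, and the route to irreducibility through \cite{Us,HK}. The use of an exceptional sphere to kill the meridian is in \cite{Ak,AP}, and Lemma~\ref{lem:vk} is essentially in \cite[\S3.1]{BK2}. It is a familiar tactic to prove that a group is abelian and then appeal to $H_1=0$, as in \cite{Ba}, and gluings are chosen through their action on homology in, for example, \cite{APSY}. Our manifolds $Y$ are of a classical kind: they are Seifert fibered in the sense of \cite{Ue}, and one is isogenous to a product of curves in the sense of \cite{Ca}. What we believe to be new is the choice of the pairs $(Y,\Sigma)$ and the solvability argument that they allow.

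The paper is arranged as follows. Section~\ref{sec:sum} states the general facts about sums that we need, and Section~\ref{sec:blocks} describes the summands. Both exotic manifolds are built in Section~\ref{sec:exotic}. Section~\ref{sec:appendix} proves the lemma in linear algebra that selects the gluing.

\section{Symplectic sums}
\label{sec:sum}

Homology has integer coefficients throughout. The Euler characteristic and the signature are denoted by $e$ and $\sigma$, and $G''$ is the second derived subgroup of a group $G$.

\begin{defn}
Let $Y$ and $Q$ be closed connected symplectic $4$-manifolds containing closed connected symplectic surfaces $\Sigma$ and $\Sigma'$ of genus $g\geq1$ and self-intersection zero. Let $\varphi:\Sigma'\to\Sigma$ be an orientation-preserving diffeomorphism. Remove tubular neighborhoods $\nu\Sigma\cong\Sigma\times D^2$ and $\nu\Sigma'\cong\Sigma'\times D^2$, and identify the boundaries by $(x,z)\mapsto(\varphi(x),\bar z)$. The result is the \emph{symplectic sum} $Y\#_\varphi Q$.
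\end{defn}

By Gompf's theorem \cite{Go}, $Y\#_\varphi Q$ is symplectic for every $\varphi$. (One first rescales a symplectic form so that the two surfaces have equal area.) Additivity gives
\begin{equation}\label{eq:sum}
e(Y\#_\varphi Q)=e(Y)+e(Q)+4(g-1),\qquad
\sigma(Y\#_\varphi Q)=\sigma(Y)+\sigma(Q).
\end{equation}
A symplectic $4$-manifold is \emph{minimal} if it contains no symplectic sphere of self-intersection $-1$. As in \cite{AP}, we use two general theorems on minimality.

\begin{thm}[Usher \cite{Us}]\label{thm:usher}
If neither $Y\setminus\Sigma$ nor $Q\setminus\Sigma'$ contains an embedded symplectic sphere of self-intersection $-1$, and neither $Y$ nor $Q$ is an $S^2$-bundle over a surface, then $Y\#_\varphi Q$ is minimal.
\end{thm}

\begin{thm}[Hamilton and Kotschick \cite{HK}]\label{thm:HK}
A closed simply-connected minimal symplectic\/ $4$-manifold is irreducible.
\end{thm}

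In the situation that concerns us, the fundamental group of the sum depends only on the closed summands.

\begin{lem}\label{lem:vk}
Assume that some embedded sphere in $Q$ meets $\Sigma'$ transversely in exactly one point, and that $\pi_1(\Sigma')\to\pi_1(Q)$ is onto, with kernel $K$. Let $P$ be the kernel of $H_1(\Sigma')\to H_1(Q)$, and let $j:\Sigma'\to Y$ be $\varphi$ followed by the inclusion. Then
\[
\pi_1(Y\#_\varphi Q)=\pi_1(Y)/\langle\!\langle j_*K\rangle\!\rangle,\qquad
H_1(Y\#_\varphi Q)=H_1(Y)/j_*P,
\]
where $\langle\!\langle\,\cdot\,\rangle\!\rangle$ denotes normal closure.
\end{lem}

\begin{proof}
The meridian $\mu$ bounds the punctured sphere in $Q\setminus\nu\Sigma'$, so it is trivial in the sum. Killing $\mu$ turns the groups of $Y\setminus\nu\Sigma$, of $Q\setminus\nu\Sigma'$ and of their common boundary into $\pi_1(Y)$, $\pi_1(Q)$ and $\pi_1(\Sigma')$. By van Kampen's theorem, $\pi_1(Y\#_\varphi Q)$ is therefore the pushout of
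\[
\pi_1(Y)\xleftarrow{\ j_*\ }\pi_1(\Sigma')\longrightarrow\pi_1(Q)=\pi_1(\Sigma')/K.
\]
This is the first formula. The second follows by abelianizing, since the image of $K$ in $H_1(\Sigma')$ is $P$.
\end{proof}

The next lemma will provide the gluing. Its proof is in the Appendix.

\begin{lem}\label{lem:glue}
Let $\Sigma$ and $\Sigma'$ be closed connected oriented surfaces of genus $g\geq2$. Given a surjection $f:H_1(\Sigma)\to\Z^2$ and a direct summand $P\subset H_1(\Sigma')$ of rank two, there is an orientation-preserving diffeomorphism $\varphi:\Sigma'\to\Sigma$ with $f(\varphi_*P)=\Z^2$.
\end{lem}

\section{Building blocks}
\label{sec:blocks}

Let $n\in\{1,2\}$ and $d=2n+1$. Give $T=\R^2/\Z^2$ its standard area form, and put
\[
A=A_n=\begin{pmatrix}d-2&-1\\1&0\end{pmatrix}\in SL(2,\Z),\qquad
p=\Big(\frac1d,-\frac1d\Big)\in T.
\]
These are the monodromies of the trefoil and of the figure-eight knot, but all we need is that $p$ has order $d$ and that
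\begin{equation}\label{eq:A}
Ap=-p\ \text{ in }T,\qquad \det(A-I)=4-d=\pm1.
\end{equation}

Let $\Gamma=\langle s,t\mid [s,t]^d=1\rangle$, where $[s,t]=sts^{-1}t^{-1}$. This is the Fuchsian group of a torus with one cone point of order $d$ (cf.\ \cite[Chapter~4]{Ka}). It acts properly discontinuously and cocompactly on the hyperbolic plane $\Hyp$ by orientation-preserving isometries. The elements with a fixed point are the conjugates of the powers of $[s,t]$, and the quotient has orbifold Euler characteristic $\frac1d-1$.

Let $\Gamma$ act on $T$ by
\[
s\cdot x=Ax,\qquad t\cdot x=x+p.
\]
By \eqref{eq:A}, the commutator $[s,t]$ is translation by $Ap-p=-2p$, which has order exactly $d$. So the action is well defined, and the nontrivial powers of $[s,t]$ fix no point of $T$. Hence the diagonal action of $\Gamma$ on $\Hyp\times T$ is free. It preserves the sum of the area forms, so
\[
Y=Y_n=(\Hyp\times T)/\Gamma
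\]
is a closed symplectic $4$-manifold. Its universal cover is $\Hyp\times\R^2$, so it is aspherical. The covering $\Hyp\times T\to Y$ gives an exact sequence
\begin{equation}\label{eq:ext}
1\longrightarrow\Lambda\longrightarrow\pi_1(Y)\longrightarrow\Gamma\longrightarrow1,
\qquad \Lambda=\pi_1(T)=\Z^2.
\end{equation}

The orbit of $0\in T$ is the cyclic group $\langle p\rangle$ of order $d$. Let $\Gamma_0\subset\Gamma$ be the stabilizer of $0$, a subgroup of index $d$. Then
\[
\Sigma=(\Hyp\times\langle p\rangle)/\Gamma=(\Hyp\times\{0\})/\Gamma_0
\]
is a closed connected embedded symplectic surface in $Y$. We identify $\pi_1(\Sigma)$ with its image in $\pi_1(Y)$, which projects isomorphically to $\Gamma_0$ in \eqref{eq:ext}.

\begin{lem}\label{lem:Y}
The pair $(Y,\Sigma)$ has the following properties.
\begin{enumerate}
\item[(a)] $\Sigma$ has genus $n+1$ and self-intersection zero.
\item[(b)] $\pi_1(Y)''\subset\Lambda\cdot\pi_1(\Sigma)$.
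\item[(c)] $H_1(Y)\cong\Z^2$, and $H_1(\Sigma)\to H_1(Y)$ is onto.
\item[(d)] $e(Y)=\sigma(Y)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $e(\Sigma)=d(\frac1d-1)=-2n$. The normal bundle of $\Sigma$ is flat, with holonomy $\gamma\mapsto A^{\epsilon(\gamma)}$, where $\epsilon:\Gamma_0\to\Z$ is the exponent sum of $s$. It is thus pulled back from an oriented plane bundle over a circle, and so it is trivial.

(b) The group $\Gamma$ permutes $\langle p\rangle$ by maps of the form $x\mapsto\pm x+kp$. These form a dihedral group, whose second derived subgroup is trivial. Hence $\Gamma''\subset\Gamma_0$, and (b) follows from \eqref{eq:ext}.

(c) A lift of $s$ acts on $\Lambda$ by $A$, so the commutator subgroup of $\pi_1(Y)$ contains $(A-I)\Lambda$, which equals $\Lambda$ by \eqref{eq:A}. Thus $H_1(Y)=H_1(\Gamma)=\Z s\oplus\Z t$. The elements $s$, $tst$ and $t^d$ fix $0$. Their classes $s$, $s+2t$ and $dt$ generate $H_1(Y)$ because $d$ is odd.

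(d) The $d$-fold cover $(\Hyp\times T)/\Gamma_0$ of $Y$ is a torus bundle over $\Sigma$, so $e(Y)=0$. With (c), this gives $b_2(Y)=2$. The real homology class of the symplectic surface $\Sigma$ is nonzero and has square zero. The intersection form is therefore indefinite, and $\sigma(Y)=0$.
\end{proof}

For the second block we use two standard symplectic operations (cf.\ \cite{Go}). A positive transverse double point of a symplectic surface can be resolved, which replaces two disks by an annulus and keeps the homology class. Blowing up a point of an embedded symplectic surface lowers its self-intersection by one, and the proper transform meets the exceptional sphere transversely once.

\begin{lem}\label{lem:Q}
For $n=1,2$ there are a closed aspherical\/ $4$-manifold $N$ with $e(N)=\sigma(N)=0$, a symplectic form on $Q=Q_n=N\#2\CPb$, and a connected symplectic surface $\Sigma'\subset Q$ of genus $n+1$ and self-intersection zero, such that:
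\begin{enumerate}
\item[(a)] $\pi_1(Q)$ is solvable and $H_1(Q)\cong\Z^{2n}$;
\item[(b)] $\pi_1(\Sigma')\to\pi_1(Q)$ is onto;
\item[(c)] $\Sigma'$ meets one exceptional sphere transversely in a single point, and has nonzero intersection number with the other.
\end{enumerate}
\end{lem}

\begin{proof}
For $n=1$ we take the block of \cite[\S5]{AP}. Let $N=(\R^2\times T)/\Z^2$, where $(k,l)\in\Z^2$ acts by translation on $\R^2$ and by $A_1^k$ on $T$. The sum of the area forms descends to $N$. As $N$ is the product of a circle and a mapping torus of $T$, it is aspherical and $e(N)=\sigma(N)=0$. The group $\pi_1(N)=\Z^2\rtimes\Z^2$ is solvable, and $H_1(N)=\Z^2$ by \eqref{eq:A}.

The fiber $F$ and the section $S$, which are the images of $\{0\}\times T$ and $\R^2\times\{0\}$, are symplectic tori meeting once, transversely and positively. Both have self-intersection zero; for $S$ this is seen as in Lemma~\ref{lem:Y}(a). Resolving the double point gives a genus two surface of self-intersection $2$. Its fundamental group maps onto $\pi_1(F\cup S)$, and hence onto $\pi_1(N)$. Blow up two of its points to obtain $Q$ and $\Sigma'$.

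For $n=2$, let $\beta=(1+\sqrt{-7})/2$, so that $\beta+\bar\beta=1$ and $\beta\bar\beta=2$. Let $C$ be the elliptic curve $\mathbb{C}/\Z[\beta]$, and let $N=C\times C$, a $4$-torus. Consider
\[
C_1=C\times\{0\},\qquad C_2=\{0\}\times C,\qquad
C_3=\{(\beta z,\bar\beta z)\mid z\in C\}.
\]
The curve $C_3$ is embedded, since $z$ is the sum of the two coordinates. These three elliptic curves have self-intersection zero, are pairwise transverse, and all contain the origin. Multiplication by $\beta$ or by $\bar\beta$ has degree $2$ on $C$. So, apart from the origin, $C_3$ meets each of $C_1$ and $C_2$ once, while $C_1$ and $C_2$ do not meet.

Blow up the origin, and choose a K\"ahler form on the result. The proper transforms make a chain of three tori of self-intersection $-1$, with two double points. Resolving these gives a genus three symplectic surface of self-intersection $-3+4=1$, which has intersection number $3$ with the exceptional sphere. Blow up a point of this surface away from that sphere to obtain $Q$ and $\Sigma'$. Then $\pi_1(Q)=\Z^4$, and (b) holds because $H_1(C_1)$ and $H_1(C_2)$ generate $H_1(N)$.
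\end{proof}

\section{Construction of exotic $\CP\#3\CPb$ and $3\CP\#5\CPb$}
\label{sec:exotic}

Fix $n\in\{1,2\}$, and take $(Y,\Sigma)$ and $(Q,\Sigma')$ from Section~\ref{sec:blocks}. The map
\[
\Z^{2n+2}\cong H_1(\Sigma')\longrightarrow H_1(Q)\cong\Z^{2n}
\]
is onto, so its kernel $P$ is a direct summand of rank two. By Lemma~\ref{lem:Y}(c), the inclusion induces a surjection $f:H_1(\Sigma)\to H_1(Y)\cong\Z^2$. Choose $\varphi$ with $f(\varphi_*P)=H_1(Y)$, using Lemma~\ref{lem:glue}, and form the closed symplectic $4$-manifold
\[
X_n=Y\#_\varphi Q.
\]

\begin{lem}\label{lem:pi1}
The group $G=\pi_1(X_n)$ is trivial.
\end{lem}

\begin{proof}
Lemma~\ref{lem:vk} applies by Lemma~\ref{lem:Q}(b) and (c), so $G=\pi_1(Y)/\langle\!\langle j_*K\rangle\!\rangle$. Let $L$ and $B$ be the images in $G$ of $\Lambda$ and of $\pi_1(\Sigma)$. Then $L$ is abelian and normal. The group $B$ is a quotient of $\pi_1(\Sigma')/K\cong\pi_1(Q)$, so it is solvable. Hence the subgroup $LB$ is solvable. It contains $G''$ by Lemma~\ref{lem:Y}(b), so $G$ is solvable.

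On the other hand, Lemma~\ref{lem:vk} and the choice of $\varphi$ give
\[
H_1(X_n)=H_1(Y)/f(\varphi_*P)=0.
\]
Thus $G$ equals its commutator subgroup. Being solvable, it is trivial.
\end{proof}

\begin{lem}\label{lem:numbers}
$e(X_n)=4n+2$ and $\sigma(X_n)=-2$.
\end{lem}

\begin{proof}
Apply \eqref{eq:sum} with $g=n+1$, $e(Y)=\sigma(Y)=0$, $e(Q)=2$ and $\sigma(Q)=-2$.
\end{proof}

These two lemmas give $b_2^+(X_n)=2n-1$ and $b_2^-(X_n)=2n+1$. The intersection form of $X_n$ is indefinite, and it is odd because its signature is not divisible by $8$. It is therefore diagonalizable over $\Z$. By Freedman's theorem \cite{Fr}, closed smooth simply-connected $4$-manifolds with isomorphic intersection forms are homeomorphic. So $X_1$ is homeomorphic to $\CP\#3\CPb$, and $X_2$ to $3\CP\#5\CPb$.

It remains to check the hypotheses of Theorem~\ref{thm:usher}. Since $Y$ is aspherical, it has no sphere of self-intersection $-1$ and is not an $S^2$-bundle. Nor is $Q$ an $S^2$-bundle, as $\sigma(Q)\neq0$. Any sphere in $Q$ becomes nullhomotopic under the blowdown map to the aspherical manifold $N$, so its class is a combination of the two exceptional classes $E_1$ and $E_2$. If it has self-intersection $-1$, then its class is $\pm E_1$ or $\pm E_2$, and it meets $\Sigma'$ by Lemma~\ref{lem:Q}(c).

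Hence $X_n$ is minimal, and it is irreducible by Theorem~\ref{thm:HK}. Neither $\CP\#3\CPb$ nor $3\CP\#5\CPb$ is irreducible, so $X_n$ is diffeomorphic to neither. This proves Theorem~\ref{thm:main}.\qed

\section{Appendix}
\label{sec:appendix}

We prove Lemma~\ref{lem:glue} by means of a normal form that goes back to Poincar\'e's work on the reduction of abelian integrals. A basis $a_1,b_1,\dots,a_g,b_g$ of the first homology of a surface is \emph{symplectic} if $a_i\cdot b_j=\delta_{ij}$ and $a_i\cdot a_j=b_i\cdot b_j=0$. Recall that every primitive class is the first member of a symplectic basis, and that every isomorphism preserving the intersection form is induced by an orientation-preserving diffeomorphism (cf.\ \cite[Chapter~6]{FM}).

\subsection*{Proof of Lemma~\ref{lem:glue}}

We first show that any direct summand of rank two has a basis of the form
\begin{equation}\label{eq:normal}
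a_1,\quad a_2+kb_1\qquad(k\in\Z)
\end{equation}
for a suitable symplectic basis. Start with any basis $u,v$ of the summand, and choose a symplectic basis with $a_1=u$. Subtract a multiple of $u$ from $v$ and rechoose $a_2,b_2,\dots,a_g,b_g$, so that $v=kb_1+ra_2$ for some integers $k$ and $r$. These are coprime, since $v$ is primitive. Replacing $b_1$ and $a_2$ by $\tilde b_1=b_1-b_2$ and $\tilde a_2=a_2+a_1$ gives another symplectic basis, in which
\[
v+ru=k\tilde b_1+(r\tilde a_2+kb_2).
\]
The class in parentheses is primitive in $\Z\tilde a_2\oplus\Z b_2$, so it is the first member of a symplectic basis of that plane. After this last change of basis, the pair $u,\,v+ru$ has the form \eqref{eq:normal}.

Now write $f(x)=(y_1\cdot x,\,y_2\cdot x)$, using Poincar\'e duality. Since $f$ is onto, $y_1,y_2$ is a basis of a direct summand of $H_1(\Sigma)$. By \eqref{eq:normal}, after composing $f$ with an automorphism of $\Z^2$, we may assume that $y_1=a_1$ and $y_2=a_2+lb_1$ for a symplectic basis of $H_1(\Sigma)$ and an integer $l$. Likewise $P$ is spanned by $a_1'$ and $a_2'+kb_1'$ for a symplectic basis of $H_1(\Sigma')$. Choose $\varphi$ so that
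\[
\varphi_*(a_1')=b_2,\quad \varphi_*(b_1')=-a_2,\quad
\varphi_*(a_2')=b_1,\quad \varphi_*(b_2')=-a_1,
\]
and $\varphi_*(a_i')=a_i$, $\varphi_*(b_i')=b_i$ for $i\geq3$. Then $\varphi_*P$ is spanned by $b_1-ka_2$ and $b_2$, which $f$ sends to $(1,0)$ and $(0,1)$.\qed

\begin{thebibliography}{99}

\bibitem{Ak} A. Akhmedov, \emph{Small exotic 4-manifolds}, Algebr. Geom. Topol. \textbf{8} (2008), 1781--1794.

\bibitem{ABP} A. Akhmedov, R. \.{I}. Baykur and B. D. Park, \emph{Constructing infinitely many smooth structures on small 4-manifolds}, J. Topol. \textbf{1} (2008), 409--428.

\bibitem{AP} A. Akhmedov and B. D. Park, \emph{Exotic smooth structures on small 4-manifolds}, Invent. Math. \textbf{173} (2008), 209--223.

\bibitem{AP2} A. Akhmedov and B. D. Park, \emph{Exotic smooth structures on small 4-manifolds with odd signatures}, Invent. Math. \textbf{181} (2010), 577--603.

\bibitem{APSY} A. Akhmedov, B. D. Park, S. Sakall{\i} and S.-K. Yeung, \emph{Exotic universal covers and free cyclic actions from the Cartwright--Steger surface}, arXiv:2611.28956.

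\bibitem{BK1} S. Baldridge and P. Kirk, \emph{A symplectic manifold homeomorphic but not diffeomorphic to $\CP\#3\CPb$}, Geom. Topol. \textbf{12} (2008), 919--940.

\bibitem{BK2} S. Baldridge and P. Kirk, \emph{Constructions of small symplectic 4-manifolds using Luttinger surgery}, J. Differential Geom. \textbf{82} (2009), 317--361.

\bibitem{BK3} S. Baldridge and P. Kirk, \emph{A symplectic genus 2 surface in an exotic $\CP\#2\CPb$ with simply connected complement}, arXiv:2612.00541.

\bibitem{Ba} R. \.{I}. Baykur, \emph{Small exotic 4-manifolds with signature zero}, arXiv:2611.39081.

\bibitem{Ca} F. Catanese, \emph{Fibred surfaces, varieties isogenous to a product and related moduli spaces}, Amer. J. Math. \textbf{122} (2000), 1--44.

\bibitem{Do} S. K. Donaldson, \emph{Irrationality and the $h$-cobordism conjecture}, J. Differential Geom. \textbf{26} (1987), 141--168.

\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

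\bibitem{FPS} R. Fintushel, B. D. Park and R. J. Stern, \emph{Reverse engineering small 4-manifolds}, Algebr. Geom. Topol. \textbf{7} (2007), 2103--2116.

\bibitem{Fr} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{Go} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995), 527--595.

\bibitem{HK} M. J. D. Hamilton and D. Kotschick, \emph{Minimality and irreducibility of symplectic four-manifolds}, Int. Math. Res. Not. (2006), Art. ID 35032.

\bibitem{Ka} S. Katok, \emph{Fuchsian Groups}, University of Chicago Press, 1992.

\bibitem{Ki} P. Kirk, \emph{On the fundamental group calculation associated to reverse-engineering an exotic $\CP\#3\CPb$ and $\CP\#2\CPb$}, arXiv:2608.21997.

\bibitem{Ko} D. Kotschick, \emph{On manifolds homeomorphic to $\CP\#8\CPb$}, Invent. Math. \textbf{95} (1989), 591--600.

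\bibitem{Pa} J. Park, \emph{Simply connected symplectic 4-manifolds with $b_2^+=1$ and $c_1^2=2$}, Invent. Math. \textbf{159} (2005), 657--667.

\bibitem{PSS} J. Park, A. I. Stipsicz and Z. Szab\'o, \emph{Exotic smooth structures on $\CP\#5\CPb$}, Math. Res. Lett. \textbf{12} (2005), 701--712.

\bibitem{SS} A. I. Stipsicz and Z. Szab\'o, \emph{An exotic smooth structure on $\CP\#6\CPb$}, Geom. Topol. \textbf{9} (2005), 813--832.

\bibitem{Ue} M. Ue, \emph{Geometric 4-manifolds in the sense of Thurston and Seifert 4-manifolds II}, J. Math. Soc. Japan \textbf{43} (1991), 149--183.

\bibitem{Us} M. Usher, \emph{Minimality and symplectic sums}, Int. Math. Res. Not. (2006), Art. ID 49857.

\end{thebibliography}

\end{document}
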